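\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
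\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Endoscopic lifting and stable functionals]{Endoscopic lifting of supercuspidal representations of $\SO_{2n+1}$ attached to stable functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field, where $p=2$ is allowed.
We consider the irreducible representations of a split or non-split group $\SO_{2n+1}$ over $F$ which contain a stable functional of any positive depth.
We construct all of them by compact induction, and we determine their $L$-packets and their liftings to $\GL_{2n}(F)$.
In particular, we describe the descent of every irreducible symplectic $L$-parameter whose Swan conductor is prime to $2n$.
\end{abstract}

\subjclass[2020]{Primary: 22E50; Secondary: 11F70, 11S37}

\maketitle

\section{Introduction}
Let $F$ be a $p$-adic field, $V$ a nondegenerate quadratic space of dimension $2n+1\geq3$ over $F$, and $H:=\SO(V)$.
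The local Langlands correspondence for $H$ is due to Arthur \cite{Art} in the split case, and to M{\oe}glin--Renard \cite{MR} and Ishimoto \cite{Ish} in the non-split case.
It attaches to an irreducible representation $\pi$ of $H$ a symplectic representation of $W_F\times\SL_2(\C)$ of dimension $2n$.
The representation of $\GL_{2n}(F)$ with the same parameter is called the \emph{lifting} of $\pi$.
When $\pi$ is given by compact induction, one would like to read off its lifting and its $L$-packet from the inducing data.

Oi \cite{Oi19} did this for simple supercuspidal representations when $p\neq2$, and Adrian--Henniart--Kaplan--Oi \cite{AHKO} added the case $p=2$.
Those representations have depth $1/2n$.
In this paper we treat, for every $p$, all the irreducible representations which contain a \emph{stable functional}.
By this we mean a character of a Moy--Prasad quotient $H_{\alpha,r}/H_{\alpha,r+}$, for any point $\alpha$ of the building and any $r>0$, which has a closed orbit and a finite stabilizer under the reductive quotient at $\alpha$, over an algebraic closure of the residue field.
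If $r$ is the first jump at $\alpha$, these are the epipelagic representations constructed by Reeder--Yu \cite{RY}.

We introduce the notation needed for the statement.
Let $r=m/e>0$ be in lowest terms, with $e$ even, and let $\varpi$ be a uniformizer of $F$.
An algebraic element $x$ of valuation $-r$ is \emph{minimal} if $F(x)/F$ has ramification index $e$ and the residue of $\varpi^mx^e$ generates the residual extension.
We call the Galois orbit of this residue the \emph{residual class} of $x$.
Let $\chi$ be a character of $F(x)^\times$ such that
\begin{equation}\label{eq:compat}
\chi(1+z)=\psi\bigl(\tr_{F(x)/F}(xz)\bigr)\quad\text{whenever }\val z>r/2,
\end{equation}
where $\psi$ is an additive character of level one.
Carayol's construction \cite{Car} attaches to $(x,\chi)$ a supercuspidal representation $\tau(x,\chi)$ of $\GL_{[F(x):F]}(F)$.

Now let $\beta\in\mathfrak{so}(V)$ have characteristic polynomial $Xf(X)$, where $f=\prod_{i\in I}f_i$.
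Assume that each $f_i$ is even and is the minimal polynomial of a minimal element $x_i$ of valuation $-r$, and that the residual classes of the $x_i$ are distinct.
Put $E_i:=F(x_i)$ and $E_i^+:=F(x_i^2)$.
Let $\val_i\colon E_i^\times\to\Z$ be the normalized valuation, and $\sgn_i$ the quadratic character attached to $E_i/E_i^+$.
Let $\chi=(\chi_i)$ be a family of characters of the groups $E_i^\times/E_i^{+\times}$ satisfying \eqref{eq:compat}.
In Section \ref{subsec:SO} we attach to $(\beta,\chi)$ a compactly induced representation $\pi_{\beta,\chi}$ of $H$.
Finally, let $b$ be the polar form of $V$ and put
\begin{equation}\label{eq:sign}
\eps_i(\beta):=\sgn_i\Bigl(\det b\bigl((x_i-\beta)\,\cdot\,,\,\cdot\,\bigr)\big|_{V'}\Bigr)\in\{\pm1\},
\end{equation}
where $V'$ is any hyperplane of $V$ for which this determinant is nonzero.

\begin{thm}[Main theorem]\label{thm:main}
Let $p$ be any prime.
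\begin{enumerate}
\item The representation $\pi_{\beta,\chi}$ is irreducible and supercuspidal.
An irreducible representation of $H$ contains a stable functional if and only if it is of this form.
\item The $L$-parameter of $\pi_{\beta,\chi}$ is the direct sum of the $L$-parameters of
\[
\tau_i:=\tau\bigl(x_i,\ \chi_i\cdot\eps_i(\beta)^{\val_i}\bigr),\qquad i\in I.
\]
Thus the lifting of $\pi_{\beta,\chi}$ is parabolically induced from $\bigotimes_i\tau_i$.
\item The $L$-packet of this parameter, taken over the split and the non-split group together, consists of $2^{|I|}$ representations $\pi_{\beta',\chi'}$.
Here $\beta'$ has the same characteristic polynomial as $\beta$, its signs run through $\{\pm1\}^I$, and $\chi'_i\,\eps_i(\beta')^{\val_i}=\chi_i\,\eps_i(\beta)^{\val_i}$.
\item The group $H$ is split if and only if $\prod_i\eps_i(\beta)=1$.
In that case $(\eps_i(\beta))_i$ is the character of the component group which Arthur attaches to $\pi_{\beta,\chi}$.
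\item Conversely, let $(\tau_i)$ be a family of representations of the form $\tau(x,\chi)$, with the same $r$ and with distinct residual classes.
If their parameters are symplectic, then the family occurs in $(2)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Carayol}
Let $\phi$ be an irreducible symplectic representation of $W_F$ of dimension $2n$ whose Swan conductor is prime to $2n$.
Then $\phi$ is the parameter of some $\tau(x,\chi)$, where $x$ has an even minimal polynomial $f$ and $\chi$ is trivial on $F(x^2)^\times$.
The $L$-packet of $\phi$ for the split group is $\{\pi_{\beta,\chi}\}$, where $\beta$ has characteristic polynomial $Xf(X)$.
\end{cor}

The simple supercuspidal representations are the case of Swan conductor one.
The factor $2$ in the formula $\pi'_{b,\xi}\mapsto\pi_{2b,\xi}$ of \cite{Oi19} then comes from the characteristic polynomial, since $f=X^{2n}-2b\varpi^{-1}$ in the notation of that paper.

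Here is an outline of the proof.
By M{\oe}glin's criterion, it is enough to show that the representation induced from $\tau_i|\det|^s\otimes\pi_{\beta,\chi}$ reduces at $s=\pm1$.
We place $\beta$ and $x_i$ in a larger orthogonal group, where their centralizer contains a unitary group in three variables.
This group supplies two Hecke operators.
Their quadratic relations give the reducibility point, and $\eps_i(\beta)$ enters as the sign of a quadratic Gauss sum.
When $p=2$, the reduction of $b$ is degenerate and the centralizer of $\beta$ is wildly ramified.
We therefore work with the alternating form $\omega=b(\beta\,\cdot,\cdot)$, and control the reduction of the pencil $Xb-\omega$ by its vector of Pfaffians.
To evaluate the Gauss sum in all characteristics at once, we lift it to a Hermitian form over $E_i$.

We next compare this with earlier work.
Simple supercuspidal representations were first treated by Adrian \cite{Adr}, for large $p$.
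The use of covers \cite{BK98} together with M{\oe}glin's criterion is the method of Blondel \cite{Blo} and Blondel--Henniart--Stevens \cite{BHS}; the latter paper finds the liftings of all supercuspidal representations of symplectic groups up to unramified twists, for odd $p$.
The closest result to ours is that of Tam \cite{Tam}.
By this method he determines the liftings of the epipelagic representations of classical groups for odd $p$, and a quadratic Gauss sum plays the same role there.
For toral representations, under stronger conditions on $p$, see \cite{Oi26}.
Pencils of alternating forms in characteristic two are used in a related way by Xue \cite{Xue} and Dolgachev--Duncan \cite{DD}.
For $p=2$ and $n\geq2$, the only case of Theorem \ref{thm:main} (2) that we know in the literature is the one in \cite{AHKO}.

Our result does not cover all supercuspidal representations over dyadic fields.
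We do not treat non-minimal elements, parameters whose summands have different depths, or the additional representations found by Fam \cite{Fam}.
Like the results above, the statements about parameters rest on the endoscopic classification, and hence on the twisted weighted fundamental lemma (see \cite{AGIKMS}).
Part (1) and the reducibility statement, Proposition \ref{prop:red}, do not.

In Section \ref{sec:sc} we classify the stable functionals and construct the representations.
In Section \ref{sec:Hecke} we compute the Hecke operators.
In Section \ref{sec:main} we recall what we need from the endoscopic classification and prove the main theorem.
Appendix \ref{sec:Gauss} evaluates the Gauss sum.

\medbreak
\noindent{\bfseries Notation.}\quad
We write $k$ for the residue field of $F$, and normalize the valuation of $\overline F$ by $\val\varpi=1$.
The character $\psi$ is trivial on the maximal ideal of $F$ but not on the ring of integers.

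Norms are written additively.
For a norm $\alpha$ on an $F$-vector space $U$, we put $U_t:=\{\alpha\geq t\}$, $U_{t+}:=\{\alpha>t\}$ and $\gr_tU:=U_t/U_{t+}$.
Then $\gr U:=\bigoplus_t\gr_tU$ is a free graded module over $\sK:=\gr F=k[\bar\varpi^{\pm1}]$.
A bar denotes the image in the graded module, in the degree given by the context.
The induced norms on duals, tensor products and spaces of linear maps are also denoted by $\alpha$.
The annihilator of $U_{t+}$ with respect to $\psi$ is $U^*_{-t}$.
We regard a bilinear form $c$ on $U$ as the map $U\to U^*$, $v\mapsto c(v,\cdot)$.

\section{Supercuspidal representations attached to stable functionals}\label{sec:sc}
\subsection{Moy--Prasad subgroups}
Let $Q$ be the quadratic form of $V$, so that $b(v,w)=Q(v+w)-Q(v)-Q(w)$.
We identify $V\otimes V$ with $\Hom(V^*,V)$ by $(v\otimes w)(\xi)=\xi(w)v$, and put $v\wedge w:=v\otimes w-w\otimes v$.
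The Lie algebra of $H$ is $\mfh=\bigwedge^2V$, where $Y\in\mfh$ acts on $V$ as $Yb$.
Its dual $\mfh^*$ is the space of alternating forms $\omega=b\beta$ with $\beta\in\mathfrak{so}(V)$, and the pairing is
\[
\langle\omega,v\wedge w\rangle=\omega(v,w),\qquad\text{that is,}\qquad\langle\omega,Y\rangle=\tfrac12\tr(Y\omega).
\]

By \cite{BT}, a point of the building of $H$ is a norm $\alpha$ on $V$ which, after a finite unramified extension, is split by a \emph{Witt basis} $y_{-n},\dots,y_n$.
This means that
\[
Q\Bigl(\sum a_jy_j\Bigr)=Q(y_0)a_0^2+\sum_{j>0}a_ja_{-j},
\]
that $2\alpha(y_0)=\val Q(y_0)$, and that $\alpha(y_j)+\alpha(y_{-j})=0$ for $j>0$.
Any two points have a common Witt basis.
We have $\val Q(v)\geq2\alpha(v)$ and $\alpha(b)\geq0$, so $\gr V$ carries forms $\bar Q$ and $\bar b$.
If $p$ is odd, then $\bar b$ is nondegenerate.
If $p=2$, then its radical has rank one and $\bar Q$ does not vanish on it.

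We write $H_\alpha$ for the stabilizer of $\alpha$, and $H_t=H_{\alpha,t}$ for the Moy--Prasad subgroups \cite{MP}.
The following facts hold for every $p$ and every $t>0$.
\begin{itemize}
\item We have $\alpha(Yb)=\alpha(Y)$ for $Y\in\mfh$, and $H_t=\{h\in H\mid\alpha(h-1)\geq t\}$.
\item The isomorphism $H_t/H_{2t}\cong\mfh_t/\mfh_{2t}$ sends $h$ to the class of $Y$ such that $h\equiv1+Yb$ modulo $\End(V)_{2t}$.
\end{itemize}
To see this, decompose into root subgroups and the diagonal torus of a Witt basis, and note that the parameter of each root subgroup is a matrix entry up to sign.
For a short root, the element with parameter $a$ sends $y_{-j}$ to $y_{-j}-ay_0-Q(y_0)a^2y_j$.

Let $r>0$ and $\omega\in\mfh^*_{-r}$.
Then $\theta_\omega(h):=\psi(\langle\omega,Y\rangle)$ defines a character of the abelian group $H_{r/2+}/H_{r+}$.
Every character arises in this way, and it determines $\omega$ modulo $\mfh^*_{-r/2}$.
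The restriction of $\theta_\omega$ to $H_r$ is the functional $\bar\omega\in\gr_{-r}\mfh^*$.

\begin{lem}\label{lem:assoc}
Let $\omega\in\mfh^*_{\alpha,-r}$ and $\omega'\in\mfh^*_{\alpha',-r}$.
If $\theta_\omega$ and $\theta_{\omega'}$ agree on $H_{\alpha,r}\cap H_{\alpha',r}$, then $\omega+\mfh^*_{\alpha,(-r)+}$ meets $\omega'+\mfh^*_{\alpha',(-r)+}$.
\end{lem}

\begin{proof}
Some basis of $V$ splits both norms.
Hence $\mfh_{\alpha,r}\cap\mfh_{\alpha',r}$ is generated by elements $v\wedge w$ with $\alpha(v)+\alpha(w)\geq r$ and $\alpha'(v)+\alpha'(w)\geq r$.
For such $v$ and $w$, the element
\[
1+\frac{(1+b(v,w))\,v\otimes w-w\otimes v-Q(w)\,v\otimes v-Q(v)\,w\otimes w}{1+b(v,w)+Q(v)Q(w)}\,b
\]
lies in $H$, and is congruent to $1+(v\wedge w)b$ modulo $\End(V)_{2r}$ for both norms.
So $\omega-\omega'$ annihilates $\mfh_{\alpha,r}\cap\mfh_{\alpha',r}$, and lies in the sum of the two annihilators.
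\end{proof}

\subsection{Stable functionals}
Let $\omega=b\beta\in\mfh^*_{-r}$, and write $\det(X-\beta)=Xf(X)$.
The polynomial $f$ is even.
The matrix $Xb-\omega$ has odd size and is alternating modulo $2$.
Therefore $\frac12\det(Xb-\omega)$ is an integral polynomial in $X$ and the coefficients of $Q$ and $\omega$.
It equals $\frac12\det(b)Xf(X)$, and $\frac12\det(b)=\pm Q(y_0)$ in a Witt basis.
It follows that $f$ has a reduction $\bar f\in\sK[X]$, which is monic, is homogeneous for $\deg X=-r$, and depends only on $\bar Q$ and $\bar\omega$.

For a monic homogeneous irreducible $h\in\sK[X]$, we put
\[
\sM_h:=\{\kappa\in\Hom_\sK(\sK[X]/h,\gr V)\mid\bar\omega\kappa=\bar b\kappa X\}.
\]
This is a free module over $\sK[X]/h$.
It is isomorphic to the kernel of $X\bar b-\bar\omega$ on $\gr V\otimes\sK[X]/h$.

\begin{lem}\label{lem:Pf}
Assume $p=2$.
Let $v(X)=\sum_{j=0}^nv_jX^j$ be the vector of principal Pfaffians of size $2n$ of $X\bar b-\bar\omega$, and let $L\subseteq\gr V$ be the span of the $v_j$.
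Let $L_h\subseteq L$ be the span of the coefficients of the remainder of $v(X)$ modulo $h$.
\begin{enumerate}
\item The forms $\bar b$ and $\bar\omega$ vanish on $L\times L$, and $\bar Q(v(X))=\bar Q(v_n)\bar f(X)$.
\item The form $\bar Q$ vanishes on $L_h$ if and only if $h^2$ divides $\bar f$.
\item The rank of $\sM_h$ is odd, and it is one if and only if $L_h\neq0$.
In that case every nonzero homogeneous element of $\sM_h$ has image $L_h$.
\end{enumerate}
\end{lem}

\begin{proof}
An alternating matrix of odd size kills its Pfaffian vector $v$, and its adjugate is $v\otimes v$.
This gives (3), and shows that $v_n$ spans the radical of $\bar b$.
For a second variable $X'$ we have
\[
X\bar b(v(X),v(X'))=\bar\omega(v(X),v(X'))=X'\bar b(v(X),v(X')),
\]
so both forms vanish on $L\times L$.
Let $U$ be a triangular matrix representing $Q$.
Then $Xb-\omega=A+2XU$ with $A$ alternating, and with generic integral coefficients we have $\det(A+2XU)\equiv2X\tr(\mathrm{adj}(A)U)$ modulo $4$.
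This proves (1).

Write $v=\rho+hv'$ with $\deg\rho<\deg h$.
By (1) we have $\bar Q(v)=\sum_j\bar Q(\rho_j)X^{2j}+h^2\bar Q(v')$, and (2) follows.
\end{proof}

\begin{defn}
An even monic polynomial $f\in F[X]$, all of whose roots have valuation at least $-r$, is \emph{stable of depth $r$} if $r=m/e$ in lowest terms with $e$ even, and $\bar f$ is squarefree in $\sK[X]$.
\end{defn}

In this case $X\nmid\bar f$.
So, up to a unit, $\bar f$ is a separable polynomial over $k$ evaluated at $\bar\varpi^mX^e$.
In particular the irreducible factors of $\bar f$ are even, and $f$ remains stable over unramified extensions.
By Hensel's lemma, the stable polynomials are exactly the products $\prod f_i$ described in the introduction.

\begin{prop}\label{prop:stable}
The functional $\bar\omega$ is stable if and only if $f$ is stable of depth $r$.
In that case $\alpha$ is the only point of the building with $\alpha(\omega)\geq-r$.
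\end{prop}

\begin{proof}
We may pass to unramified extensions, so we argue as if $k$ were algebraically closed.
Call a nonzero family of real numbers $(c_j)$ with $c_{-j}=-c_j$ \emph{destabilizing} if, in some Witt basis, $\bar\omega(y_j,y_l)=0$ whenever $c_j+c_l>0$.
By the Hilbert--Mumford criterion, $\bar\omega$ is stable if and only if there is no such family.
A second point $\alpha'$ with $\alpha'(\omega)\geq-r$ gives such a family, namely $c_j=\alpha'(y_j)-\alpha(y_j)$.
So it suffices to prove the first assertion.

Suppose that $(c_j)$ is destabilizing.
We may replace the entries $\omega(y_j,y_l)$ with $c_j+c_l>0$ by zero without changing $\bar f$.
Then $Xb-\omega$ is block anti-triangular, and $\bar f$ is divisible by $P(X)P(-X)$ for a nonconstant $P$.
Hence $f$ is not stable.

Conversely, suppose that $f$ is not stable.
Then $h(X)h(-X)$ divides $\bar f$ for some $h$ of the form $X$ or $X^e-a\bar\varpi^{-m}$.
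(If $p=2$ and $e$ is odd, note that $\bar f$ is a square.)
It is enough to find a graded submodule $U\neq0$ with $\bar Q(U)=0$ and $\bar\omega(U,U^\perp)=0$.
Indeed, by Hensel's lemma $U$ is then spanned by part of a Witt basis, and the weights $1,0,-1$ attached to $U\subseteq U^\perp\subseteq\gr V$ are destabilizing.
The image of a nonzero homogeneous $\kappa\in\sM_h$ with $\bar Q\circ\kappa=0$ is such a submodule.

Let $d:=\deg h$, and let $\kappa\in\sM_h$ have degree $t$.
Since $\bar\omega$ is alternating, we have $\bar b(\kappa X^{j+1},\kappa X^l)=-\bar b(\kappa X^j,\kappa X^{l+1})$ and $\bar b(\kappa X^{j+1},\kappa X^j)=0$.
So $\bar Q\circ\kappa=0$ if and only if $\bar Q(\kappa X^j)=0$ for $0\leq j<d$.
The $j$-th equation is vacuous unless $2t-2jr\in\Z$.
\begin{itemize}
\item If $d$ is odd, there is at most one equation, and none unless $t\in\frac1{2d}\Z$.
\item If $d$ is even, there are at most two equations, and none unless $t\in\frac1d\Z$.
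For odd $p$ they are proportional, by the relations above.
\end{itemize}
The rank of $\sM_h$ is the sum of the dimensions of its components of degree $t$, as $t$ runs through $\R/\frac1d\Z$.
Hence a solution $\kappa\neq0$ exists if the rank is at least $3$.
It also exists if the rank is $2$, $d$ is even and $p$ is odd.

If $p=2$, only rank one is left, and Lemma \ref{lem:Pf} applies.
Let $p$ be odd.
If $h(-X)\neq\pm h(X)$, take $U=\ker h(\bar\beta)$.
Otherwise, if $h(\bar\beta)$ is nonzero on the $h$-primary component of $\gr V$, take the image of its last nonzero power there.
In the remaining case the rank of $\sM_h$ is the multiplicity of $h$ in $X\bar f$.
It is at least $3$ if $h=X$, and otherwise it is at least $2$ and $d$ is even.
These cases were treated above.
\end{proof}

\subsection{Parametrization: the case of $\GL_N(F)$}
Let $x$ be minimal of valuation $-r$, where $r$ has even denominator, and let $W:=F(x)$ with the norm $\val$.
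The group $\GL(W)_{r/2+}:=1+\End_F(W)_{r/2+}$ has the character $\theta_x(g):=\psi(\tr(x(g-1)))$.
We use the following standard facts (see \cite{Car} and \cite{BK93}).
The intertwining set of $\theta_x$ is $J_x:=F(x)^\times\GL(W)_{r/2+}$.
A character $\chi$ satisfying \eqref{eq:compat} extends $\theta_x$ to a character $\Lambda$ of $J_x$, and
\[
\tau(x,\chi):=\cInd_{J_x}^{\GL(W)}\Lambda
\]
is irreducible and supercuspidal.
Its $\theta_x$-isotypic subspace is a line, and it determines the residual class of $x$.
Every supercuspidal representation of $\GL_{2n}(F)$ whose Swan conductor is prime to $2n$ is of this form, with $e=2n$.

\begin{prop}\label{prop:parity}
Assume that the parameter of $\tau(x,\chi)$ is symplectic.
Then $\tau(x,\chi)=\tau(x',\chi')$, where $x'$ has an even minimal polynomial and $\chi'$ is trivial on $F(x'^2)^\times$.
\end{prop}

\begin{proof}
By \cite{Hen} and \cite[Theorem 1.1]{JNQ}, a supercuspidal representation of $\GL_{2d}(F)$ with symplectic parameter has a nonzero linear form invariant under $\GL_d(F)\times\GL_d(F)$.
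By Mackey's formula, there is a decomposition $W=W_0\oplus W_1$ such that $\Lambda$ is trivial on $J_x\cap\mathfrak l^\times$, where $\mathfrak l:=\End(W_0)\times\End(W_1)$.
In particular $x$ annihilates $\mathfrak l\cap\End(W)_{r/2+}$.
So there is $x'\in x+\End(W)_{-r/2}$ which is orthogonal to $\mathfrak l$, that is, which interchanges $W_0$ and $W_1$.

The element $x'$ has the same leading term as $x$.
Hence it is minimal, and $F(x')$ is a maximal subfield of $\End(W)$ compatible with the norm.
Since $\theta_{x'}=\theta_x$, we have $J_{x'}=J_x$.
The characteristic polynomial of $x'$ is even, and $F(x'^2)\subseteq\mathfrak l$.
So we can take $\chi':=\Lambda|_{F(x')^\times}$.
\end{proof}

\subsection{Parametrization: the case of $\SO(V)$}\label{subsec:SO}
Fix a stable polynomial $f$ of degree $2n$ and depth $r=m/e$.
Let $E:=F[X]/f=\prod_iE_i$, and let $x$ be the class of $X$.
Let $\sigma$ be the involution of $E$ with $x^\sigma=-x$, and $E^+$ its fixed algebra.
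We give $E$ the norm $\val(z):=\min_i\val(z_i)$, so that $\gr E=\sK[X]/\bar f$.
We write $z=z^++z^-$ according to $E=E^+\oplus xE^+$.
The valuations of the nonzero elements of $E_i^+$ and $xE_i^+$ form $\frac2e\Z$ and $\frac1e+\frac2e\Z$, respectively.
In particular $\val z=\min(\val z^+,\val z^-)$, also when $p=2$.

Define $\ell\colon E\to F$ by $\ell(1)=1$ and $\ell(x^j)=0$ for $0<j<2n$.
It vanishes on $xE^+$.
The kernel of $\bar\ell$ contains no nonzero ideal, because $\bar f(0)\neq0$.
So the symmetric form $(w,w'):=\ell(ww'^\sigma)$ identifies the normed spaces $E$ and $E_i$ with their duals.
Transposes are taken with respect to it; thus $z^t=z^\sigma$.

Consider the pairs $(V,\beta)$ with $\det(X-\beta)=Xf(X)$, and put $\omega:=b\beta$.
Let $v\in V\otimes E_i$ be an eigenvector of $\beta$ with eigenvalue $x_i$.
Then
\begin{equation}\label{eq:adj}
\mathrm{adj}(x_ib-\omega)=\frac{\det(b)\,x_if'(x_i)}{b(v,v^\sigma)}\;v\otimes v^\sigma .
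\end{equation}
The determinant in \eqref{eq:sign} is a diagonal cofactor, so it is the product of this fraction and a norm from $E_i$.
Hence $\eps_i(\beta)$ is the value of $\sgn_i$ on the fraction.
It does not depend on $V'$, and it does not change when $Q$ is scaled.

Write $f=\sum_{j=0}^n(-1)^{n-j}d_jX^{2j}$.
The \emph{standard pair}, a form of the Kostant section, has a basis $u_1,\dots,u_n,v_0,\dots,v_n$ with
\[
Q\Bigl(\sum c_ju_j+\sum a_jv_j\Bigr)=\sum_{j=1}^nc_ja_{j-1}+\sum_{j=0}^nd_ja_j^2,
\]
$\omega(u_j,v_l)=\delta_{jl}$, and $\omega(u_j,u_l)=\omega(v_j,v_l)=0$.
Put $v(X):=\sum v_jX^j$.
Expanding along the $u_j$, we get $\det(Xb-\omega)=\pm Xb(v(X),v(-X))=\pm2Xf(X)$, as required.
On the span of $u_1,\dots,u_n,v_1,\dots,v_n$, the form $Xb-\omega$ has determinant $1$.
So all the signs of the standard pair are $1$.

\begin{lem}\label{lem:pairs}
The signs $(\eps_i(\beta))_i$ give a bijection from the set of pairs $(V,\beta)$, up to similitude, onto $\{\pm1\}^I$.
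For each pair there is a unique point $\alpha$ of the building with $\alpha(\omega)\geq-r$.
\end{lem}

\begin{proof}
The space $V$ is the orthogonal sum of the line $\ker\beta$ and a copy of $E$, on which $Q(w)=\ell(\gamma ww^\sigma)$ for some $\gamma\in E^{+\times}$.
We scale $Q$ so as to fix the form on $\ker\beta$.
Then the pairs correspond to the classes of $\gamma$ modulo norms from $E^\times$.
Multiplying $\gamma$ by $\gamma'$ multiplies $\det b$ by a square, and the denominator in \eqref{eq:adj} by $\gamma'_i$.
This proves the first assertion.

For the standard pair, take the norm split by the given basis with $\alpha(v_j)=-(n-j)r$ and $\alpha(u_j)=(n-j+1)r$.
It has the Witt basis formed by $v_n$, the $u_j$, and the $u'_j:=v_{j-1}-d_{j-1}u_j$.
Any other pair becomes similar to the standard one over a finite unramified extension, since $\gamma'$ becomes a norm there.
So the required norm exists over that extension.
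It is unique by Proposition \ref{prop:stable}, hence Galois invariant, and therefore descends to $F$.
\end{proof}

From now on $\alpha$ denotes this point.
For $\kappa\in\Hom_F(E,V)$ we put
\[
S\kappa:=\omega\kappa-b\kappa x\in\Hom_F(E,V^*).
\]
This induces a graded map $\bar S$ of degree $-r$.
The next lemma is the main tool of the paper.

\begin{lem}\label{lem:key}
There are $\iota\in\ker S$ with $\alpha(\iota)=0$ and $\gamma\in\mcO_{E^+}^\times$ such that $Q(\iota w)=\ell(\gamma ww^\sigma)$ and the following hold.
\begin{enumerate}
\item The kernel of $\bar S$ is $\bar\iota\cdot\gr E$.
\item The norm $\alpha$ takes its values on $V\setminus\{0\}$ in $\frac1e\Z$.
\item The map $\nu\colon E\to\End(V)$, $\nu(z):=\iota z\gamma^{-1}\iota^tb$, is an isometry onto its image.
\item If $g\in H_\alpha$ fixes $\bar\omega$, then $\bar g=1-\bar\nu(z)$ for an idempotent $z$.
If $\bar Y\in\gr\mfh$ kills $\bar\omega$, then $\bar Y\bar b\in\bar\nu(x\gr E^+)$.
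\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\bar S$ is $\bigoplus_i\sM_{\bar f_i}$.
Each summand has rank one, and $\bar Q\circ\kappa\neq0$ for its nonzero homogeneous elements $\kappa$.
For $p=2$ this is Lemma \ref{lem:Pf}.
For odd $p$ it holds because $\gr V$ is the orthogonal sum of $\ker\bar\beta$ and the spaces $\ker\bar f_i(\bar\beta)$.

Choose $\iota_i\colon E_i\to V$ nonzero with $\beta\iota_i=\iota_ix$, and write $Q(\iota_iw)=\ell(\gamma_iww^\sigma)$ with $\gamma_i\in E_i^+$.
The elements $ww^\sigma$ span $\gr E_i^+$, so $\bar Q\circ\bar\iota_i\neq0$ implies $\val\gamma_i=2\alpha(\iota_i)$.
Thus $\alpha(\iota_i)\in\frac1e\Z$, and we rescale $\iota_i$ by an element of $E_i^\times$ to have norm $0$.
This gives $\iota$, $\gamma$ and (1).
Note that $\nu(z)$ is $2z$ on $\iota(E)$ and $0$ on $\ker\beta$.

Suppose that $p$ is odd.
Then $\gr V$ is the orthogonal sum of $\bar\iota(\gr E)$ and an anisotropic line, whose degrees lie in $\frac12\Z$.
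This gives (2) and (3).
In (4), $\bar g$ and $\bar Y\bar b$ commute with $\bar\beta$, so they act on $\gr E_i$ by scalars.
The first scalar has degree zero and norm one, so it is $\pm1$; the second is skew.
On the line, $\bar g=1$ because $\det g=1$, and $\bar Y\bar b=0$.

Now suppose that $p=2$.
We use the notation of Lemma \ref{lem:Pf}, and do linear algebra over the fraction field of $\sK$.
We first claim that $v_0,\dots,v_n$ are independent.
Let $\dim L=d+1$.
Then $\bar bL$ has dimension $d$, and it contains $\bar\omega L$ since $\bar\omega v_j=\bar bv_{j-1}$ and $\bar\omega v_0=0$.
The maximal minors of $X\bar b-\bar\omega\colon L\to\bar bL$ give a nonzero polynomial vector of degree $d$ in the kernel.
The entries of $v(X)$ are coprime because $\bar f$ is squarefree.
So that vector is a polynomial multiple of $v(X)$, and $d\geq n$.

It follows that $L=L^\perp$.
Choose $u_1,\dots,u_n$ with $\bar b(u_j,v_l)=\delta_{j-1,l}$; then $\bar\omega(u_j,v_l)=\delta_{jl}$.
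The maps $w\mapsto\sum_l\bar\ell(cwx^l)v_l$ lie in $\ker\bar S$, and they exhaust it by (1).
Hence $\bar\iota$ is such a map, with $c$ invertible.
Its image is $L$, so the degrees of $L$ lie in $\frac1e\Z$.
A homogeneous vector outside $L$ pairs nontrivially with $L$, and (2) follows.

Next, $\bar\iota^t\bar bu_j=cx^{j-1}$, so that
\[
\bar\nu(z)L=0,\qquad\bar\nu(z)u_j=\sum_l\bar\ell(c^2\gamma^{-1}zx^{j+l-1})v_l.
\]
The exponent $j+l-1$ runs from $0$ to $2n-1$.
Therefore $\bar\nu$ is a bijection onto the space of maps which kill $L$ and send $u_j$ to $\sum_la_{jl}v_l$, with $a_{jl}$ depending only on $j+l$.
This proves (3).

An automorphism $\bar g$ of $(\bar Q,\bar\omega)$ of determinant one fixes the Pfaffian vector, so it is the identity on $L$.
As $L=L^\perp$, we have $\bar gu_j=u_j+\sum_la_{jl}v_l$.
The invariance of $\bar b$ and $\bar\omega$ gives $a_{j,l-1}=a_{l,j-1}$ and $a_{jl}=a_{lj}$ for $1\leq j,l\leq n$.
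Hence $a_{jl}$ depends only on $j+l$, and $\bar g=1+\bar\nu(z)$ for some $z$.
The invariance of $\bar Q$ gives
\[
\bar\ell\bigl((z+z^2)\gamma^{-1}c^2x^{2j-2}\bigr)=0\qquad(1\leq j\leq n),
\]
which means that $(z+z^2)^+=0$.
If $\bar g$ has degree zero, then so has $z$.
Then $z\in\gr E^+$, and so $z^2=z$.
The same argument over the dual numbers gives $\bar Y\bar b=\bar\nu(z)$ with $z^+=0$.
\end{proof}

Let $T$ be the centralizer of $\beta$ in $H$.
It is the group of norm one elements of $E$, acting on $\iota(E)$.
By Hilbert's Theorem 90 we have an isomorphism
\[
E^\times/E^{+\times}\cong T,\qquad z\mapsto t_z:=z/z^\sigma=1+\nu(z^-/z^\sigma).
\]
By Lemma \ref{lem:key} (3), $T$ is contained in $H_\alpha$, and for $t>0$ the group $T\cap H_t$ consists of the $t_{1+\zeta}$ with $\zeta\in xE^+$ and $\val\zeta\geq t$.
Such an element corresponds to $Y=\iota\zeta\gamma^{-1}\iota^t\in\mfh_t$, and
\[
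\langle\omega,Y\rangle=\tfrac12\tr(\beta\nu(\zeta))=\tr_{E/F}(x\zeta).
\]
So a character $\chi=(\chi_i)$ of $E^\times/E^{+\times}\cong T$ agrees with $\theta_\omega$ on $T\cap H_{r/2+}$ if and only if the $\chi_i$ satisfy \eqref{eq:compat}.
In that case $\chi$ and $\theta_\omega$ define a character $\lambda_{\beta,\chi}$ of $J_\beta:=TH_{r/2+}$, and we put
\[
\pi_{\beta,\chi}:=\cInd_{J_\beta}^H\lambda_{\beta,\chi}.
\]

\begin{prop}\label{prop:sc}
\begin{enumerate}
\item The representation $\pi_{\beta,\chi}$ is irreducible and supercuspidal, and its $\theta_\omega$-isotypic subspace is a line.
\item Every irreducible representation of $H$ containing a stable functional is of this form.
\item If $\pi_{\beta,\chi}\cong\pi_{\beta',\chi'}$, with the same $V$ and $f$, then $(\alpha,\bar\omega)$ and $(\alpha',\bar\omega')$ are conjugate under $H$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it suffices by Mackey theory to show that any $g\in H$ which intertwines $\theta_\omega$ lies in $J_\beta$.
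By Lemma \ref{lem:assoc} and Proposition \ref{prop:stable}, $g$ fixes $\alpha$.
Hence $g\omega\equiv\omega$ modulo $\mfh^*_{-r/2}$.
For an idempotent $z$ we have $1-\nu(z)\in T$.
So by Lemma \ref{lem:key} (4), after multiplying by an element of $T$, we may assume that $g\in H_t$ for some $t>0$.
If $t<r/2$, then the image $\bar Y\in\gr_t\mfh$ of $g$ kills $\bar\omega$.
By Lemma \ref{lem:key} (4) again, $g\in TH_{t+}$.
We repeat this until $t\geq r/2$.
Since $r/2\notin\frac1e\Z$, Lemma \ref{lem:key} (2) gives $H_{r/2}=H_{r/2+}$, and so $g\in J_\beta$.

An irreducible representation containing a stable functional $\bar\omega$ contains an extension $\theta_\omega$ of it.
The polynomial of $\omega$ is stable by Proposition \ref{prop:stable}.
The abelian group $T$ has an eigenvector in the $\theta_\omega$-isotypic subspace, which proves (2).
In (3), $\theta_\omega$ intertwines with $\theta_{\omega'}$, and we apply Lemma \ref{lem:assoc} and Proposition \ref{prop:stable} once more.
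\end{proof}

\section{Hecke operators}\label{sec:Hecke}
\subsection{Compact open subgroups}\label{subsec:cover}
We fix $(\beta,\chi)$ and $i\in I$.
We write $q$ for the order of the residue field of $E_i$, and $\eps:=\eps_i(\beta)$.
Let $W$ and $W'$ be two copies of $E_i$.
Let $G$ be the special orthogonal group of $W\oplus V\oplus W'$ with the quadratic form $(w,w')+Q(v)$.
The stabilizer of $W$ is a parabolic subgroup $P=MN$ with $M=\GL(W)\times H$.
The group $N$ and its opposite $\bar N$ consist of the matrices
\[
n(\kappa,B)=\begin{pmatrix}1&-\kappa^tb&B\\&1&\kappa\\&&1\end{pmatrix},\qquad
\bar n(\kappa,B)=\begin{pmatrix}1&&\\\kappa&1&\\B&-\kappa^tb&1\end{pmatrix},
\]
where $\kappa\in\Hom_F(E_i,V)$ and $B\in\End_F(E_i)$ satisfy $(w,Bw)=-Q(\kappa w)$.
For every $\kappa$ there is such a $B$ with $\alpha(B)\geq2\alpha(\kappa)$: take the bilinear form $(w,Bw')$ to be triangular in a splitting basis.

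For $u\in\R$, the norm
\[
\alpha_u(w,v,w'):=\min(\val w+u,\ \alpha(v),\ \val w'-u)
\]
is a point of the building of $G$.
The element $\bbeta:=x\oplus\beta\oplus x$ is skew, and its alternating form has norm $-r$.
So it defines a character $\theta$ of $K(u):=G_{\alpha_u,r/2+}$.
This character is trivial on $K(u)\cap N$ and $K(u)\cap\bar N$, and is $\theta_x\otimes\theta_\omega$ on $K(u)\cap M$.
We have
\begin{equation}\label{eq:K}
n(\kappa,B)\in K(u)\iff\alpha(\kappa)+u>r/2\ \text{ and }\ \alpha(B)+2u>r/2.
\end{equation}
Here $\alpha(\kappa)$ and $\alpha(B)$ lie in $\frac1e\Z\cup\{\infty\}$, whereas $r/2\in\frac1{2e}+\frac1e\Z$.

Let $Z$ be the centralizer of $\bbeta$ in $G$.
It is the unitary group of the $E$-module $\operatorname{im}\bbeta$.
Composing $\det_E\colon Z\to T$ with $\chi$, we get a character $\chi_Z$.
Its restriction to $Z\cap M=E_i^\times\times T$ is $\chi_i\otimes\chi$.
The group $Z\cap N$ consists of the elements $n(\iota z,\zeta)$ with $z,\zeta\in E_i$ and $\zeta^+=-\gamma zz^\sigma$.
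Let $C(u)$ be the stabilizer of $\alpha_u$ in $Z$.
Since $2\val z\geq\val\zeta$, we have
\begin{equation}\label{eq:C}
n(\iota z,\zeta)\in C(u)\iff\val\zeta+2u\geq0.
\end{equation}
Both \eqref{eq:K} and \eqref{eq:C} hold for $\bar n$, with $u$ replaced by $-u$ on the right.

\begin{lem}
The characters $\chi_Z$ and $\theta$ define a character $\lambda$ of $J(u):=C(u)K(u)$.
If $4eu\notin\Z$, then
\[
J(u)=(J(u)\cap\bar N)\,J_M\,(J(u)\cap N),\qquad J_M:=\mcO_{E_i}^\times\GL(W)_{r/2+}\times J_\beta,
\]
and $\lambda$ is trivial on the two outer factors.
In this case $C(u)$, $K(u)$ and $\lambda$ depend only on $\lfloor4eu\rfloor$.
\end{lem}

\begin{proof}
The group $C(u)$ normalizes $K(u)$ and $\theta$.
If an element of $Z$ lies in $\bar NMN$, then its three components lie in $Z$, by uniqueness.
So it is enough to compare $\chi_Z$ with $\theta$ on $Z\cap K(u)\cap M$, where they agree by \eqref{eq:compat}.

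Let $4eu\notin\Z$.
Then an off-diagonal block cannot have norm $0$, so the off-diagonal blocks of an element of $C(u)$ have positive norm.
Hence $C(u)$ has an Iwahori decomposition.
So does $K(u)$, and therefore so does $J(u)$.
The last assertion follows from \eqref{eq:K} and \eqref{eq:C}.
\end{proof}

For $l\in\Z$ we write $C_l,K_l,J_l$ for these groups when $l<4eu<l+1$, and put $N_l:=J_l\cap N$.
Let $\bfe_l$ be the idempotent of the Hecke algebra of $G$ which projects onto the $(J_l,\lambda)$-isotypic vectors.
Let $\bfe_{N_l}$ be the normalized Haar measure of $N_l$.
As $l$ increases, $N_l$ increases and $J_l\cap\bar N$ decreases.
Hence $\bfe_{l'}\bfe_l=\bfe_{N_{l'}}\bfe_l$ for $l\leq l'$, and there is a similar formula with $\bar N$ for $l\geq l'$.
It follows that
\begin{equation}\label{eq:between}
\bfe_l\bfe_{l'}\bfe_{l''}=\bfe_l\bfe_{l''}\quad\text{if $l'$ lies between $l$ and $l''$}.
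\end{equation}
It also follows that $\bfe_l\bfe_{l+1}\bfe_l$ is the mean of $\bfe_lg\bfe_l$ over $g\in N_{l+1}$.

For $\zeta\neq0$, the Bruhat decomposition gives
\begin{equation}\label{eq:Bruhat}
n(\iota z,\zeta)=\bar n(\iota z\zeta^{-1},\zeta^{-1})\;w\;\bar n\bigl(-\iota z(\zeta^\sigma)^{-1},(\zeta^\sigma)^{-1}\bigr)^{-1},
\end{equation}
as one sees by applying $n(\iota z,\zeta)^{\pm1}$ to $W'$.
Here $w\in\ker\chi_Z$ interchanges $W$ and $W'$, and maps $W'$ to $W$ by $\zeta$.
For $j=0,1$ we fix such an element $w_j$ with $\val\zeta=-j/e$.
For $w_1$ we take $z=0$, so that $w_1$ acts trivially on $V$.
Any other $w$ with the same valuation differs from $w_j$ by an element of $J_M\cap\ker\lambda$, and $w_j^2$ also lies in this group.
Since $w_j$ sends $\alpha_u$ to $\alpha_{j/e-u}$, we have
\begin{equation}\label{eq:w}
w_j\bfe_lw_j^{-1}=\bfe_{4j-1-l}.
\end{equation}

\subsection{Quadratic relations}
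We say that an element $R=\bfe_lR\bfe_l$ \emph{satisfies the quadratic relation} if
\[
qR^2=\bfe_l+(q-1)R.
\]

\begin{prop}\label{prop:walls}
\begin{enumerate}
\item The element $\bfe_0w_0\bfe_0$ satisfies the quadratic relation.
\item There is $c>0$ such that $\bfe_0\bfe_1\bfe_0=c\,\bfe_0$ and $\bfe_1\bfe_0\bfe_1=c\,\bfe_1$.
\item The element $\eps q^n\bfe_1w_1\bfe_1$ satisfies the quadratic relation.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $R:=\bfe_{-1}w_0\bfe_{-1}$.
By \eqref{eq:w} we have $R^2=\bfe_{-1}\bfe_0\bfe_{-1}$.
Since $K_{-1}=K_0$, this is the mean of $\bfe_{-1}n(\iota z,\zeta)\bfe_{-1}$ over the group defined by $\val\zeta\geq0$.
In this group the conditions $\val\zeta>0$ and $\val z>0$ are equivalent, and define a subgroup of index $q$.
Its elements contribute $\bfe_{-1}$.
The other elements contribute $R$, by \eqref{eq:Bruhat}.
So $R$ satisfies the quadratic relation, and we conjugate by $w_0$.

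\smallskip
(2) We use the following remark.
Let $u=(l+1)/4e$, let $g\in G_{\alpha_u,r/2}$, and let $g'\in G_{\alpha_u,r/2}\cap\bar N\subseteq K_l$.
Their commutator lies in $G_{\alpha_u,r}\subseteq K_l$, and the value of $\theta$ on it is computed from the Lie bracket of the leading terms.
If this value is not $1$, then $\bfe_lg\bfe_l=0$.

Take $u=1/4e$.
By \eqref{eq:K} and \eqref{eq:C}, the cosets of $N_0$ in $N_1$ are represented by elements $n(0,B)$, with $B$ alternating and $\alpha(B)\geq\frac r2-\frac1{2e}$.
Let $g'=\bar n(0,B')$ with $\alpha(B')\geq\frac r2+\frac1{2e}$.
The value of $\theta$ on the commutator is $\psi(\pm\tr(xBB'))$.
Up to sign, $\tr(xBB')$ is the value of the perfect pairing between $\bigwedge^2W$ and its dual on $xB-Bx$ and $B'$, as one checks for $B=v\wedge w$.
Hence $\bfe_0n(0,B)\bfe_0=0$ unless $\bar B$ commutes with $\bar x$.

If they commute, then $\bar B\in\gr E_i$, and $\bar B\in x\gr E_i^+$ because it is alternating.
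It lifts to $\zeta\in xE_i^+$ with $\val\zeta\geq0$, and $n(0,\zeta)\in C_0$.
So $n(0,B)\in N_0$ in this case.
Thus $\bfe_0\bfe_1\bfe_0=c\,\bfe_0$ with $c=[N_1:N_0]^{-1}$.
The same argument with $\bar N$ gives $\bfe_1\bfe_0\bfe_1=c'\bfe_1$.
Computing $(\bfe_0\bfe_1)^2$ in two ways, we get $c=c'$.

\smallskip
(3) Take $u=1/2e$ and put $R:=\bfe_1w_1\bfe_1$, so that $R^2=\bfe_1\bfe_2\bfe_1$.
The cosets of $N\cap C_1$ in $N\cap C_2$ are represented by $q$ elements $n(0,\zeta)$ with $\zeta\in xE_i^+$.
One of them has $\zeta=0$, and the others have $\val\zeta=-1/e$.
The map $n(\kappa,B)\mapsto\bar\kappa$ identifies $(N\cap K_2)/(N\cap K_1)$ with
\[
\mathcal Y:=\gr_{r/2-u}\Hom(E_i,V),
\]
which has $q^{2n+1}$ elements by Lemma \ref{lem:key} (2).
Thus $qR^2=\sum_\zeta R_\zeta$, where $R_\zeta$ is the mean of $\bfe_1n(\kappa,B)n(0,\zeta)\bfe_1$ over $\bar\kappa\in\mathcal Y$.
Consider the elements
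\[
g'=\bar n(\kappa',B')\in K_1,\qquad\alpha(\kappa')\geq r/2+u,\quad\alpha(B')\geq r+2u.
\]

First let $\zeta=0$.
The bracket of the leading terms of $n(\kappa,B)$ and $g'$ is $-\kappa^tb\kappa'$ on $W$ and $(\kappa'\kappa^t-\kappa\kappa'^t)b$ on $V$.
So the value of $\theta$ on the commutator is $\psi(\pm\tr(\kappa'^tS\kappa))$.
By the remark in (2), only those $\bar\kappa$ with $\bar S\bar\kappa=0$ contribute.
By Lemma \ref{lem:key} (1) there are $q$ of them, and they are represented by elements $n(\iota z,-\gamma zz^\sigma)$ of $C_1$.
Hence $R_0=q^{-2n}\bfe_1$.

Now let $\zeta\neq0$, and put $A:=1+\zeta B'$.
Block elimination gives
\[
n(0,\zeta)\,g'=\bar n(\kappa'A^{-1},B'A^{-1})\cdot\mu\cdot n\bigl(-\kappa'\zeta(A^t)^{-1},(A^{-1}-1)\zeta\bigr)\,n(0,\zeta),
\]
where $\mu:=(A,\ 1+\kappa'A^{-1}\zeta\kappa'^tb)\in M\cap G_{\alpha_u,r}$.
The first factor on the right lies in $K_1$.
The third lies in $N\cap K_2$, and its class $-\bar\kappa'\bar\zeta$ runs through $\mathcal Y$ as $\bar\kappa'$ varies.
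Since $x\zeta$ is symmetric and $B'+B'^t=-\kappa'^tb\kappa'$, we have
\[
\lambda(\mu)=\psi\bigl(\tr(x\zeta B')+\langle\omega,\kappa'\zeta\kappa'^t\rangle\bigr)=\psi\bigl(\tfrac12\tr(\zeta\kappa'^tS\kappa')\bigr).
\]
Also $\bfe_1n(0,\zeta)\bfe_1=R$ by \eqref{eq:Bruhat}.
So $R_\zeta$ is $R$ times the mean of $\lambda(\mu)^{-1}$.
By Proposition \ref{prop:Gauss}, this mean is $\eps q^{-n}$.
Altogether
\[
qR^2=q^{-2n}\bfe_1+(q-1)\eps q^{-n}R,
\]
which is the assertion.
\end{proof}

Put $a:=w_0w_1$.
It lies in $M\cap\ker\chi_Z$, and it acts on $W$ by a uniformizer of $E_i$.

\begin{cor}\label{cor:T}
The elements $\mcT_0:=\bfe_0w_0\bfe_0$ and $\mcT_1:=\eps q^nc^{-1}\bfe_0w_1\bfe_0$ satisfy the quadratic relation, and
\[
\mcT_0\mcT_1=\eps q^nc^{-1}\,\bfe_{N_0}\,a\,\bfe_0.
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:walls} (2), the map $R\mapsto c^{-1}\bfe_0R\bfe_0$ is multiplicative on elements $R=\bfe_1R\bfe_1$, and sends $\bfe_1$ to $\bfe_0$.
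By \eqref{eq:between} and \eqref{eq:w},
\[
\bfe_0\bfe_1w_1\bfe_1\bfe_0=\bfe_0\bfe_1\bfe_2\bfe_3w_1=\bfe_0\bfe_3w_1=\bfe_0w_1\bfe_0.
\]
So $\mcT_1$ is the image of the element in Proposition \ref{prop:walls} (3).
Similarly,
\[
\bfe_0w_0\bfe_0w_1\bfe_0=\bfe_0\bfe_{-1}\bfe_{-4}a=\bfe_{N_0}\bfe_{-4}a=\bfe_{N_0}a\bfe_0.\qedhere
\]
\end{proof}

\section{Main theorem}\label{sec:main}
\subsection{Endoscopic classification}
Let $\tau$ be a unitary supercuspidal representation of $\GL(W)$, and $\pi$ a supercuspidal representation of $H$.
For $s\in\R$, let $\Sigma_s$ be the representation of $G$ obtained from $\tau|\det|^s\otimes\pi$ by normalized parabolic induction.
Suppose that $w\in G$ interchanges $W$ and $W'$, and that $A_w$ is an isomorphism from the $w$-conjugate of $\tau\otimes\pi$ to $\tau\otimes\pi$.
For $s>0$ we then have the convergent intertwining operator
\[
\mcM_w(s)\colon\Sigma_s\to\Sigma_{-s},\qquad(\mcM_w(s)\xi)(g):=A_w\int_N\xi(w^{-1}g'g)\,dg'.
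\]
We use the following known results.

\begin{thm}\label{thm:Arthur}
Let $\phi=\bigoplus_{i\in I}\phi_i$ be a sum of distinct irreducible symplectic representations of $W_F$, of total dimension $2n$.
\begin{enumerate}
\item The $L$-packets of $\phi$ for the split and the non-split group have $2^{|I|}$ members in total.
There is a bijection $\pi\mapsto\eta_\pi$ from the packet for the split group to the set of elements of $\{\pm1\}^I$ with product $1$.
If $\pi$ is generic, then $\eta_\pi$ is trivial.
\item For any $\tau$ and $\pi$ as above, if $\Sigma_{-1}$ is reducible, then the parameter of $\tau$ is a summand of the parameter of $\pi$.
\item Let $H$ be split, let $\pi$ have parameter $\phi$, and let $\tau$ have parameter $\phi_i$.
Fix $w$ acting trivially on $V$, a measure on $N$, and $A_w$ of the form $A_\tau\otimes\mathrm{id}$.
Then $\lim_{s\to0}s\mcM_w(s)$ is the scalar $C\eta_\pi(i)$, where $C\neq0$ does not depend on the member $\pi$ of the packet.
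\end{enumerate}
\end{thm}

For (1), see \cite[Theorem 1.5.1]{Art}, \cite{MR} and \cite{Ish}, and for its last sentence \cite{Ato}.
Part (2) is M{\oe}glin's criterion \cite{Moe}; see \cite[Proposition 3.2]{Xu}.
It follows from Langlands' normalization of intertwining operators, which is established in \cite{Art} and, for the non-split group, in \cite{Ish}.
Part (3) is the local intertwining relation (\cite[Section 2.4]{Art}, \cite{AGIKMS}): the normalizing factor depends only on $\phi$ and $i$, and has a simple pole at $s=0$.

\subsection{Reducibility}
Let $\pi:=\pi_{\beta,\chi}$ and $\tau:=\tau(x_i,\chi_i\eps^{\val_i})$, with the notation of Section \ref{sec:Hecke}.
The $(J_M,\lambda)$-isotypic subspace of $\tau\otimes\pi$ is a line, which we identify with $\C$.
The element $a$ acts on it by $\eps$.
Each $w_j$ lies in $Z$, so it normalizes $J_{x_i}\times J_\beta$ and the character which induces $\tau\otimes\pi$.
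Hence $A_{w_j}$ exists, and we take it to be the identity on the line.

\begin{prop}\label{prop:red}
The representation $\Sigma_{-1}$ is reducible.
Moreover, let $\xi\in\bfe_0\Sigma_s$ be the function supported on $PJ_0$ with $\xi(1)=1$.
Then
\[
\eps\cdot\lim_{s\to0+}s\,(\mcM_{w_1}(s)\xi)(1)>0.
\]
\end{prop}

\begin{proof}
Let $\ev\colon\bfe_0\Sigma_s\to\C$ be the evaluation at $1$, and put $\ev':=\ev\circ\mcT_0$.
The function $\mcT_0\xi=\bfe_{N_0}w_0\xi$ is supported in $Pw_0^{-1}N$, so $\ev(\mcT_0\xi)=0$.
By the quadratic relation, $\ev'(\mcT_0\xi)=q^{-1}$.
Hence $\ev$ and $\ev'$ are independent.

By Corollary \ref{cor:T}, the invertible operator $(\mcT_0\mcT_1)^l$ is a multiple of $a^l\bfe_{N_{4l}}\bfe_0$ for $l\geq0$.
The groups $N_{4l}$ exhaust $N$, so $\bfe_0\Sigma_s$ injects into the Jacquet module of $\Sigma_s$.
Up to the modulus character, this module has the two constituents $\tau|\det|^{\pm s}\otimes\pi$.
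Therefore $\bfe_0\Sigma_s$ has dimension two.
The eigenvalues of $\mcT_0\mcT_1$ on it are $c_1q^{\mp s}$, where $c_1>0$ does not depend on $s$, and $\ev\circ\mcT_0\mcT_1=c_1q^{-s}\ev$.

The operators $\mcT_j$ are semisimple with eigenvalues in $\{1,-q^{-1}\}$, and $\mcT_0$ is not scalar.
So $\det\mcT_0=-q^{-1}$.
Since $\det(\mcT_0\mcT_1)=c_1^2>0$, we also have $\det\mcT_1=-q^{-1}$, and thus $c_1=q^{-1}$.
The quadratic relations now give
\begin{align*}
\ev\circ\mcT_0&=\ev',&\ev'\circ\mcT_0&=q^{-1}\ev+(1-q^{-1})\ev',\\
\ev'\circ\mcT_1&=q^{-1-s}\ev,&\ev\circ\mcT_1&=q^s\ev'+(1-q^{-1})\ev.
\end{align*}

Let $s>0$.
The linear form $\ev\circ\mcM_{w_0}(s)$ is an eigenvector of $\mcT_0\mcT_1$ with eigenvalue $q^{s-1}$.
Its value on $\mcT_0\xi=\bfe_{N_0}w_0\xi$ is $\mathrm{vol}(N_{-1})$, because $w_0\xi$ is supported on $Pw_0^{-1}N_{-1}$ and equals $1$ on $w_0^{-1}N_{-1}$.
Solving for the eigenvector, we obtain
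\begin{equation}\label{eq:c}
\ev\circ\mcM_{w_0}(s)=q\,\mathrm{vol}(N_{-1})\Bigl(\ev'+\frac{1-q^{-1}}{q^s-1}\,\ev\Bigr).
\end{equation}
For $s=1$ the right-hand side is nonzero and is fixed by $\mcT_0$.
So $\mcM_{w_0}(1)$ is nonzero, and the image of $\bfe_0\Sigma_1$ is killed by the nonzero form $\ev'-\ev$ on $\bfe_0\Sigma_{-1}$.
Hence $\Sigma_{-1}$ is reducible.

Finally, $w_1^{-1}=a^{-1}w_0$, and $a$ acts on the line by $\eps$.
So $\mcM_{w_1}(s)$ is $\eps q^s\mcM_{w_0}(s)$ times a positive constant.
Evaluating \eqref{eq:c} at $\xi$ gives the second assertion.
\end{proof}

\subsection{Genericity}
\begin{lem}\label{lem:generic}
If $(V,\beta)$ is the standard pair, then $\pi_{\beta,\chi}$ is generic.
\end{lem}

\begin{proof}
Let $U$ be the maximal unipotent subgroup of $H$ attached to the isotropic flag $\langle u_1\rangle\subset\dots\subset\langle u_1,\dots,u_n\rangle$.
In the Witt basis of Lemma \ref{lem:pairs}, its root vectors are $u_j\wedge u_l$ and $u_j\wedge u'_l$ for $j<l$, and $u_j\wedge v_n$.
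The form $\omega$ is $1$ on the simple root vectors and $0$ on the others.
So it defines a generic character of $U$, which agrees with $\theta_\omega$ on $U\cap H_{r/2+}$.
By Mackey's formula, it remains to show that $U\cap J_\beta\subseteq H_{r/2+}$.

Suppose that $g\in U\cap J_\beta$ is not in $H_{r/2+}$.
Then the leading term of $g-1$ is a nonzero operator $\bar\nu(z)$, which maps each $u_j$ into the span of $u_1,\dots,u_{j-1}$.

Let $p$ be odd.
We have $\beta u_j=u_{j+1}$ for $j<n$ and $\beta u_n=v_n/2$.
So the Gram matrix of $u_1,\bar\beta u_1,\dots,\bar\beta^{2n}u_1$ is anti-triangular and invertible, and $u_1$ is a cyclic vector for $\bar\beta$.
As $\bar\nu(z)$ commutes with $\bar\beta$ and kills $u_1$, it vanishes.

Let $p=2$.
The Pfaffian vector of the standard pair is $\sum v_jX^j$.
So $\bar\nu(z)$ kills the $v_j$ and takes values in their span.
It therefore also kills the $u_j$, and again vanishes.
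In both cases we have a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:stable} and \ref{prop:sc}.

By Proposition \ref{prop:red} and Theorem \ref{thm:Arthur} (2), the parameter $\phi_i$ of $\tau_i$ is a summand of the parameter $\phi$ of $\pi_{\beta,\chi}$.
The $\tau_i$ have distinct residual classes, so the $\phi_i$ are distinct.
Their dimensions add up to $2n$.
This proves (2).
As $\phi$ is discrete, each $\phi_i$ is symplectic.

By Lemma \ref{lem:pairs}, each element of $\{\pm1\}^I$ gives a pair $(V',\beta')$.
The character $(-1)^{\val_i}$ is trivial on $E_i^{+\times}$ and on units, so the family $\chi'$ in (3) is admissible for our construction.
By (2), all the representations $\pi_{\beta',\chi'}$ have parameter $\phi$.
They are pairwise distinct, by Proposition \ref{prop:sc} (3) and the last assertion of Proposition \ref{prop:Gauss}.
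They exhaust the packet by Theorem \ref{thm:Arthur} (1).
This proves (3).

Now consider the members $\pi=\pi_{\beta',\chi'}$ for which $V'$ is split.
After scaling, we may take the same space $V'$ for all of them.
We may also take the same $\tau_i$, $w_1$ and $A_{\tau_i}$.
By Proposition \ref{prop:red} and Theorem \ref{thm:Arthur} (3), we have $C\eta_\pi(i)\eps_i(\beta')>0$.
So $\eta_\pi(i)\eps_i(\beta')$ does not depend on $\pi$.
For the standard pair it equals $1$, by Lemma \ref{lem:generic}.
Hence $\eta_\pi=(\eps_i(\beta'))_i$.
Since $\eta_\pi$ runs through the sign vectors with product $1$, we get (4).

In (5), Proposition \ref{prop:parity} allows us to write $\tau_i=\tau(x_i,\chi_i)$, where $x_i$ has an even minimal polynomial $f_i$ and $\chi_i$ is trivial on $E_i^{+\times}$.
Then $f=\prod f_i$ is stable, and we apply (2) to its standard pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Carayol}]
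The representation of $\GL_{2n}(F)$ with parameter $\phi$ is of the form $\tau(x,\chi)$, with $e=2n$.
We apply Proposition \ref{prop:parity} and Theorem \ref{thm:main} with $|I|=1$.
By part (4), the sign is $1$ for the split group.
\end{proof}

\appendix
\section{A quadratic Gauss sum}\label{sec:Gauss}
We keep the notation of Sections \ref{subsec:SO} and \ref{subsec:cover}.
Let $\zeta\in xE_i^+$ have valuation $-1/e$, and put $t_0:=\frac r2+\frac1{2e}\in\frac1e\Z$.
For $\kappa\in\Hom_F(E_i,V)$, put $\Phi(\kappa):=\frac12\tr(\zeta\kappa^tS\kappa)$.

\begin{prop}\label{prop:Gauss}
The function $\psi\circ\Phi$ is well defined on $\gr_{t_0}\Hom(E_i,V)$, and its mean is $\eps_i(\beta)q^{-n}$.
For fixed $f$, the sign $\eps_i(\beta)$ depends only on $(\gr V,\bar Q,\bar\omega)$.
\end{prop}

\begin{proof}
We identify $V\otimes E_i$ isometrically with $\Hom(E_i,V)$, sending $v\otimes z$ to $w\mapsto\ell(zw)v$.
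Then $S$ becomes $\omega-xb$.
Moreover $\Phi=\ell\circ\Phi^+$, where $\Phi^+(v):=\mathbf h(v,v)$ for the Hermitian form
\[
\mathbf h(v,v'):=\tfrac12\zeta\,(\omega-xb)(v,v'^\sigma).
\]
For $v=v_1+xv_2$ with $v_1,v_2\in V\otimes E_i^+$, we have
\[
\Phi^+(v)=-\zeta x\bigl(Q(v_1)-x^2Q(v_2)+\omega(v_1,v_2)\bigr).
\]
There is no denominator $2$ in this formula.
It shows that $\val\Phi^+(v)\geq2\alpha(v)-2t_0$, with the corresponding bound for the polar form.
It also shows that the graded form of $\Phi^+$ depends only on $\bar Q$ and $\bar\omega$.
So it remains only to compute the mean.

The radical of $\mathbf h$ is the line $\iota E_i$.
Let $\Omega$ be the quotient by this line.
It has dimension $2n$ over $E_i$, and its degrees lie in $\frac1e\Z$.
The polar form of $\Phi$ is $\tr(\zeta\kappa'^tS\kappa)$.
By Lemma \ref{lem:key} (1), the graded polar form of $\Phi^+$ is therefore nondegenerate on $\gr\Omega$.
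The degrees of $\gr E_i^+$ form $\frac2e\Z$, so $\gr\Omega$ is the orthogonal sum of the $\gr E_i^+$-modules generated by $\gr_{t_0}\Omega$ and $\gr_{t_0-1/e}\Omega$.
Multiplication by $\zeta$ is a similitude between them.

Let $\bar\Phi^+$ be the quadratic form on $\gr_{t_0}\Omega$.
It is nondegenerate of dimension $2n$ over the residue field of $E_i$, and $\psi\circ\ell$ is a nontrivial character of that field.
So the mean is $q^{-n}$ if $\bar\Phi^+$ is split, and $-q^{-n}$ otherwise.
This holds in every characteristic, because a hyperbolic plane has mean $q^{-1}$ and an anisotropic plane has mean $-q^{-1}$.

By Hensel's lemma, a graded hyperbolic plane in $\gr\Omega$ lifts to a hyperbolic plane for $\Phi^+$ over $E_i^+$, and this plane splits off compatibly with the norm.
If $\bar\Phi^+$ is split, then $\Phi^+$ is thus hyperbolic on $\Omega$.
If not, we are left with a space of dimension four whose graded form is anisotropic, and $\Phi^+$ is not hyperbolic.

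Finally, $\Phi^+$ is hyperbolic if and only if $\mathbf h$ is, that is, if and only if $(-1)^n\det(\mathbf h|_\Omega)$ is a norm from $E_i$.
For a hyperplane $V'$ as in \eqref{eq:sign} we have $V'\otimes E_i\cong\Omega$, and so
\[
(-1)^n\det(\mathbf h|_\Omega)=(\zeta\zeta^\sigma/4)^n\det\bigl((x_ib-\omega)|_{V'}\bigr).
\]
This is a norm if and only if $\eps_i(\beta)=1$.
\end{proof}

\end{document}
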